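\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sch}{\mathcal S}
\newcommand{\db}{\bar\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\be}{\mathbf e}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Szeg\H{o} kernel at h-extendible points]{Szeg\H{o} and Bergman kernel asymptotics at h-extendible points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a pointwise Boutet de Monvel--Sj\"ostrand parametrix for the Szeg\H{o} kernel at h-extendible points of CR manifolds of any dimension. We show that, in coordinates adapted to the CR structure, no other pseudoconvex point has one. This extends the three dimensional theorem of Hsiao and Savale and covers all convex domains of finite type. We also prove a complete expansion of the Bergman kernel, in both variables, at every h-extendible boundary point of a pseudoconvex domain in $\C^{n+1}$.
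\end{abstract}

\maketitle

\section{Introduction}

On a strongly pseudoconvex boundary, Boutet de Monvel and Sj\"ostrand \cite{BS} wrote the Szeg\H{o} kernel as an oscillatory integral with a classical amplitude. Their description contains Fefferman's expansion of the Bergman kernel \cite{Fe}. Much less is known once the Levi form degenerates. Hsiao and Savale \cite{HS} found an analogue in the lowest dimension. With one argument frozen, the Szeg\H{o} kernel of a pseudoconvex three dimensional CR manifold of finite type is again an oscillatory integral, and the Bergman kernel of a finite type domain in $\C^2$ has a complete expansion. They left both questions open in higher dimensions.

In this article we determine, in every dimension, the points at which such a parametrix exists in coordinates adapted to the CR structure. They are exactly the h-extendible points. At these points we also obtain the complete expansion of the Bergman kernel.

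We now give the statements. Let $X$ be a compact CR manifold of dimension $2n+1$ and hypersurface type, with a smooth volume form $\mu$. Let $\Pi$ be the orthogonal projector of $L^2(X)$ onto $\ker\db_b$. Coordinates $x=(z,s)\in\C^n\times\R$ centered at $x'\in X$ are called \emph{adapted} if there is a real function $F$, with $F(0)=0$ and $dF(0)=0$, such that
\[
z_1,\dots,z_n\quad\text{and}\quad w=s+iF(z,s)
\]
are annihilated by $\db_b$ to infinite order at $x'$. We scale $z_1$ so that $\mu$ agrees with Lebesgue measure at $x'$. Give $z_j$ a positive integer weight $\nu_j$, and give $s$ and $w$ a positive integer weight $r$. Put $|\nu|=\sum\nu_j$ and
\[
\delta_\ep(z,s)=(\ep^{\nu_1}z_1,\dots,\ep^{\nu_n}z_n,\ep^rs).
\]
The same symbol denotes the dilations of $z$ and of $(z,w)$.

\begin{defn}
The point $x'$ is \emph{h-extendible} if adapted coordinates and weights can be chosen so that
\begin{equation}\label{F}
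F(z,s)=P(z)+\text{terms of weight}>r,
\end{equation}
where $P$ is a plurisubharmonic polynomial, homogeneous of weight $r$, and the boundary of the model $D_0=\{\im w>P(z)\}$ contains no nonconstant holomorphic curve through the origin.
\end{defn}

For hypersurfaces this is the notion of Yu \cite{Yu} and of Diederich and Herbort \cite{DH}, who call such points semiregular. The numbers $m_j=r/\nu_j$ are even integers, and are the entries of Catlin's multitype. A pseudoconvex point of finite type is h-extendible if $n=1$, if the hypersurface is convex, or if the Levi form has corank at most one; see \cite{Yu,BSY}.

A \emph{classical symbol} of order $m$ is a function
\[
a(z,t)=t^m\alpha\big(t^{-1/r},\delta_{t^{1/r}}z\big),\quad t\ge1,\qquad \alpha\in C^\infty\big([0,1];\Sch(\C^n)\big).
\]
Taylor's formula gives $a\sim\sum_jt^{m-j/r}a_j(\delta_{t^{1/r}}z)$ with $a_j\in\Sch(\C^n)$, and this expansion may be differentiated. For $n=1$ and $\nu_1=1$ these are the symbols of \cite{HS}.

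To freeze one argument of the kernel we need an open set $U\ni x'$ such that
\begin{equation}\label{R}
(\Pi g)|_U\in C^\infty(U)\quad\text{for all }g\in C_c^\infty(U).
\end{equation}
Then $\Pi(\cdot,x')$ is the distribution on $U$ defined by $\langle g,\Pi(\cdot,x')\rangle=(\Pi g)(x')$. Below $\chi\in C^\infty_c(U)$ is supported in the chart and equals one near $x'$. We write $B_P(z,z')$ for the reproducing kernel of the entire functions in $L^2(\C^n,e^{-2P})$.

\begin{thm}\label{T1}
Suppose that $\db_b$ has closed range on $L^2(X)$ and that \eqref{R} holds. If $x'$ is h-extendible, there is a classical symbol $a$ of order $\sum_j2/m_j$ such that
\begin{equation}\label{par}
\Pi(x,x')=\chi(x)\int_1^\infty e^{its}a(z,t)\,dt+C^\infty(U).
\end{equation}
Its leading term is $a_0=\frac1{2\pi}e^{-P}B_P(\cdot,0)$. One has $a_0(0)>0$, and $a_j(0)=0$ for odd $j$.
\end{thm}

On a pseudoconvex three dimensional manifold of finite type, closed range implies \eqref{R} with $U=X$ \cite{Ko85,Chr}. So Theorem \ref{T1} contains \cite[Thm.~1]{HS}. On the boundary of a smooth bounded pseudoconvex domain in $\C^{n+1}$, with surface measure, both hypotheses are automatic. The range is closed by \cite{Ko86}. By \cite{Bo}, \eqref{R} holds near every point of finite type, and it holds with $U=X$ if all points have finite type.

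It is natural to hope for \eqref{par} at every point of finite type. This is false, and the hypothesis of Theorem \ref{T1} is the exact one.

\begin{thm}\label{T2}
Suppose that $X$ is pseudoconvex near $x'$ and that \eqref{R} holds. Suppose that \eqref{par} holds in some adapted coordinates, for some weights and some classical symbol of any order with $a_0(0)\ne0$. Then $x'$ is h-extendible, with these coordinates and weights.
\end{thm}

We turn to the Bergman kernel $\Pi_D$ of a domain $D\subset\C^{n+1}$. At a boundary point the coordinates $Z=(z,w)$ of \eqref{F} can be taken holomorphic, with Jacobian of modulus one at the point. Let $\rho$ be a local defining function, negative in $D$, and put $Q=2|\nu|+2r$.

\begin{thm}\label{T3}
Let $D\subset\C^{n+1}$ be a pseudoconvex domain whose boundary is smooth near an h-extendible point $x'$. There are functions $K_j$ on $D_0\times D_0$, holomorphic in $(Z,\bar W)$, and polynomials $\Lambda_j$ in $(Z,\bar W)$, homogeneous of weight $j$, such that
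\begin{equation}\label{berg}
\Pi_D(\delta_\ep Z,\delta_\ep W)\sim\sum_{j\ge0}\ep^{j-Q}K_j(Z,W)+\log\ep\sum_{j\ge0}\ep^j\Lambda_j(Z,W)
\end{equation}
as $\ep\downarrow0$, locally uniformly on $D_0\times D_0$ with all derivatives. Here $K_0=\Pi_{D_0}$. Along any smooth path in $D$ that meets the boundary transversally at $x'$,
\begin{equation}\label{path}
\Pi_D(Z,Z)\sim\sum_{j\ge0}\frac{c_j}{(-\rho)^{2+\frac2{m_1}+\dots+\frac2{m_n}-\frac{2j}r}}+\log(-\rho)\sum_{j\ge0}c_j'(-\rho)^j,\qquad c_0>0.
\end{equation}
\end{thm}

Nothing is assumed about the rest of the boundary, and $D$ may be unbounded. For $n=1$, \eqref{path} sharpens \cite[Thm.~2]{HS}: the exponents advance in steps of $2/r$ rather than $1/r$. In the circle invariant case our construction also gives an expansion for powers of a line bundle, which is Theorem \ref{T4} below.

At h-extendible points, the leading term of \eqref{path} is due to Boas, Straube and Yu \cite{BSY}. For $n\ge2$, complete expansions at degenerate points were known for special classes, such as Kamimoto's Reinhardt models \cite{Ka}. In $\C^2$, Savale and Xiao \cite{SX} extended \cite{HS} to critically tangent paths, which are of the kind covered by \eqref{berg}. For line bundles, the case of a Riemann surface is due to Marinescu and Savale \cite{MS}. The closest work in higher dimensions is that of Chiang \cite{Chi}. He obtains a complete expansion for line bundles under a spectral gap hypothesis on the model, and verifies it when $P$ is a decoupled polynomial plus a plurisubharmonic sum of mixed terms. We assume neither a circle action nor a gap for the model.

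Our results remain pointwise, in that no uniformity in $x'$ is claimed. We also give no substitute expansion at the remaining points of finite type. There even the leading term can change form. Herbort \cite{He} showed that the Bergman kernel of $\{\im w>|z_1|^6+|z_1z_2|^2+|z_2|^6\}$ grows like $|\rho|^{-3}/\log(1/|\rho|)$ along the normal at the origin.

As in \cite{DLM,HS}, we rescale and perturb about the model. The main point is that the model equation can be solved within the Schwartz class. We prove this by measuring forms in a metric adapted to the dilations, and converting Kohn's subelliptic estimate into coercivity at infinity. The link between boundary estimates and semiclassical limits is familiar from \cite{FS}, and the freedom to change the metric on forms is also used in \cite{Chi}. The Szeg\H{o} kernel is then assembled from single scales, without almost analytic extensions. The Bergman kernel is reached through the Forelli--Rudin construction \cite{Li}.

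Section \ref{S2} fixes notation and recalls the results we use. Section \ref{S3} treats the model and proves Theorems \ref{T1} and \ref{T2}. Section \ref{S4} proves Theorem \ref{T3}, and Section \ref{S5} deals with line bundles.

\section{CR preliminaries}\label{S2}

\subsection{Coordinates and weights}

Adapted coordinates exist at every point. Indeed, the formal Frobenius theorem gives $n+1$ formal CR series with independent differentials. One of them can be chosen with real differential at $x'$, and Borel's lemma realizes them by smooth functions. On a real hypersurface these series are formal holomorphic series, and truncating them gives holomorphic coordinates satisfying \eqref{F}.

If $n=1$, subtracting a polynomial in $z$ from $w$ removes the harmonic terms of $F(z,0)$ up to any given order. The type is then the vanishing order $r$ of $F(z,0)$ \cite{Ko72}. At a pseudoconvex point of finite type this gives \eqref{F} with $\nu_1=1$, after changing the sign of $w$ if necessary.

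In adapted coordinates, $T^{0,1}X$ has a unique frame with $\bar L_j\bar z_k=\delta_{jk}$. These fields commute, by integrability, and
\begin{equation}\label{L}
\bar L_j=\partial_{\bar z_j}-\frac{iF_{\bar z_j}}{1+iF_s}\,\partial_s+O(|x|^\infty).
\end{equation}
A differential operator with polynomial coefficients has \emph{degree} $d$ if it raises the weight of homogeneous polynomials by $d$. Under \eqref{F}, the field $\bar L_j$ and its formal adjoint $\bar L_j^*$ with respect to $\mu$ have Taylor series $\sum_{k\ge0}\bar L_j^k$ and $\sum_{k\ge0}M_j^k$, whose $k$th terms have degree $k-\nu_j$. The leading terms are
\[
\bar L_j^0=\partial_{\bar z_j}-iP_{\bar z_j}\partial_s,\qquad M_j^0=-\partial_{z_j}-iP_{z_j}\partial_s.
\]

At an h-extendible point, $P$ is subharmonic and not harmonic on the $z_j$-axis. Its Laplacian there is nonnegative and homogeneous of degree $m_j-2$, so $m_j$ is an even integer. Hence $r$ is even, and we shall allow $\ep<0$ in $\delta_\ep$.

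For $g\in\Sch=\Sch(\C^n\times\R)$ put
\[
[g]_\ep=\chi\cdot(g\circ\delta_\ep^{-1}).
\]
Let $A$ be a differential operator with smooth coefficients and Taylor series $\sum_{k\ge0}A^k$, where $A^k$ has degree $k-d$. Taylor's formula and the decay of $g$ give
\begin{equation}\label{taylor}
A[g]_\ep=\sum_{k<J}\ep^{k-d}[A^kg]_\ep+O(|\ep|^{J-C_l})\quad\text{in }C^l.
\end{equation}
The exponent $C_l$ is independent of $J$, and the estimate is uniform for $g$ in bounded subsets of $\Sch$.

\subsection{Estimates for $\db$}

For a real analytic hypersurface, a point has finite type if and only if no holomorphic curve in the hypersurface passes through it. Moreover, finite type is an open condition \cite{DA}. By dilation, the model of an h-extendible point therefore has finite type everywhere.

By Kohn \cite{Ko79} and Diederich--Forn{\ae}ss \cite{DF}, each point of $\partial D_0$ then has a neighborhood, and a number $0<\kappa<\frac12$, for which
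\begin{equation}\label{kohn}
\|V\|_{H^\kappa(D_0)}^2\le C\big(\|\db V\|^2+\|\db^*V\|^2+\|V\|^2\big).
\end{equation}
Here $V$ is any $(0,1)$-form that is smooth on $\overline{D_0}$, is supported in the neighborhood, and lies in the domain of $\db^*$.

We also use two results from \cite[Thms.~4.4.2 and 4.4.4]{Ho}, with the plurisubharmonic weight $2P$.
\begin{enumerate}
\item[(H1)] A $\db$-closed $(0,1)$-form in $L^2(\C^n,e^{-2P})$ equals $\db u$ for some $u$ with $\int|u|^2e^{-2P}(1+|z|^2)^{-2}<\infty$.
\item[(H2)] There is an entire function $u$ with $u(0)=1$ and $\int|u|^2e^{-2P}(1+|z|^2)^{-3n}<\infty$.
\end{enumerate}

\section{Szeg\H{o} parametrix}\label{S3}

Except in the proof of Theorem \ref{T2}, the point $x'$ is assumed h-extendible from now on.

\subsection{The model Bergman kernel}

Under the partial Fourier transform $\hat g(z,t)=\int e^{-its}g(z,s)\,ds$, the operators $\bar L_j^0$ and $M_j^0$ become
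\[
Y_j=Y_{j,t}=\partial_{\bar z_j}+tP_{\bar z_j},\qquad Y_j^*=-\partial_{z_j}+tP_{z_j}.
\]
They satisfy $[Y_k,Y_j^*]=2tP_{z_j\bar z_k}$. Put $\db_t=\sum d\bar z_j\wedge Y_j=e^{-tP}\db e^{tP}$. For $v=\sum v_jd\bar z_j$ and $t>0$ put
\[
E_t(v)=\sum_{j,k}\|Y_jv_k\|^2+2t\int\sum_{j,k}P_{z_j\bar z_k}v_j\bar v_k .
\]
Both terms are nonnegative.

\begin{lem}\label{semi}
For every ball in $\C^n$ there are $\kappa,C>0$ such that
\[
t^{2\kappa}\|v\|^2\le C\big(E_t(v)+\|v\|^2\big)
\]
for all $t\ge1$ and all smooth $v$ supported in the ball.
\end{lem}

\begin{proof}
Commutators of $Y_j$ with cutoffs do not depend on $t$. So we may suppose that $v$ is supported close to a point $z_0$. Let $\psi(w)$ be a cutoff with small support, equal to one near $iP(z_0)$, and set
\[
V=\psi(w)e^{itw+tP(z)}\Big(\sum_jv_jd\bar z_j+2i\sum_jP_{z_j}v_j\,d\bar w\Big).
\]
This form satisfies the boundary condition for $\db^*$ on $D_0$. With $y=\im w-P(z)$, the exponential has modulus $e^{-ty}$.

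The Morrey--Kohn identity writes $\|\db V\|^2+\|\db^*V\|^2$ as the squared norm of all antiholomorphic derivatives of the coefficients of $V$, plus the boundary integral of the Levi form on $V$. Since $\partial_{\bar z_k}e^{tP}=e^{tP}Y_k$, the right side of \eqref{kohn} is at most
\[
\frac Ct\Big(\sum\|Y_jv_k\|^2+\|v\|^2\Big)+C\int\sum P_{z_j\bar z_k}v_j\bar v_k\le\frac Ct\big(E_t(v)+\|v\|^2\big).
\]
As $\kappa<\frac12$, Hardy's inequality bounds the left side of \eqref{kohn} from below by $c\|y^{-\kappa}V\|^2\ge c't^{2\kappa-1}\|v\|^2$.
\end{proof}

The Bergman projector does not depend on the metric placed on forms, and we now choose that metric to suit the dilations. Put
\[
\sigma(z)=\Big(1+\sum|z_j|^{m_j}\Big)^{1/r},\qquad h_j=\sigma^{2\nu_j}.
\]
Let $h$ be the metric in which the $d\bar z_j$ are orthogonal with $|d\bar z_j|_h^2=h_j$. We keep Lebesgue measure as the volume form. Then $|\db\sigma|_h\le C\sigma$. Write $\db_t^\star$ for the adjoint in this metric, so that $\db_t^\star v=\sum Y_j^*(h_jv_j)$ on $(0,1)$-forms. Define
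\[
\Box_+=\db_1\db_1^\star+\db_1^\star\db_1\ \text{ on $(0,1)$-forms},\qquad\Box_-=\db_{-1}^\star\db_{-1}\ \text{ on functions}.
\]

\begin{prop}\label{model}
The operators $\Box_+$ and $\Box_-$ are topological automorphisms of the spaces of Schwartz $(0,1)$-forms and Schwartz functions respectively.
\end{prop}

\begin{proof}
Write $\Box$ for either operator. For a real function $\omega\in C_c^\infty$ and smooth $v$ one has the localization formula
\begin{equation}\label{ims}
\langle\Box(\omega v),\omega v\rangle_h=\re\langle\Box v,\omega^2v\rangle_h+\big\||\db\omega|_h\,v\big\|_h^2.
\end{equation}

\emph{Coercivity.} We claim that for some $\eta>0$ and all $v\in C_c^\infty$,
\begin{equation}\label{coer}
\|\sigma^\eta v\|_h^2\le C\big(\langle\Box v,v\rangle_h+\|v\|_h^2\big).
\end{equation}
Apply \eqref{ims} to a partition $1=\sum\omega_l^2$ that is dyadic in $\sigma$. Since $\sum|\db\omega_l|_h^2$ is bounded, it suffices to treat $v$ supported in a shell $\lambda/2\le\sigma\le2\lambda$, uniformly in $\lambda\ge1$.

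Pull everything back by $\delta_\lambda$. The support now lies in a fixed ball, and $\db_{\pm1}$ becomes $\db_{\pm t}$ with $t=\lambda^r$. The coefficients of the metric become $(\lambda^{-r}+\sum|z_k|^{m_k})^{2\nu_j/r}$, and we again call them $h_j$. On the shell they are bounded above and below, with bounded derivatives, uniformly in $\lambda$.

For a $(0,1)$-form $v$ put $V_j=h_jv_j$. Then
\begin{align*}
\|\db_tv\|_h^2&=\sum_{j,k}\int h_jh_k\big(|Y_jv_k|^2-Y_kv_j\,\overline{Y_jv_k}\big),\\
\|\db_t^\star v\|^2&=\sum_{j,k}\int\big(Y_kV_j\,\overline{Y_jV_k}+2tP_{z_j\bar z_k}V_j\bar V_k\big).
\end{align*}
When these are added, the cross terms cancel up to $O(\|v\|\sum\|Y_jv_k\|+\|v\|^2)$. Hence
\[
E_t(V)\le C\big(\|\db_tv\|_h^2+\|\db_t^\star v\|^2+\|v\|^2\big).
\]
For a function $u$, the commutation relation gives
\[
\sum_j\|Y_{j,-t}u\|^2=\sum_j\|Y_{j,t}\bar u\|^2+2t\int\sum_jP_{z_j\bar z_j}|u|^2\ge E_t(\bar u\,d\bar z_1).
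\]
In both cases Lemma \ref{semi} gives \eqref{coer} with $\eta=r\kappa$.

\emph{Regularity.} Suppose that $v\in L^2_h$ and $\Box v$ is Schwartz. Then $v$ is smooth by ellipticity. Use \eqref{ims} and \eqref{coer} with $\omega=\sigma^N\psi(\sigma/R)$, where $\psi$ is a cutoff, and let $R\to\infty$. Since $|\db\omega|_h\le C_N\sigma^N$, we get
\[
\|\sigma^{N+\eta}v\|_h\le C_N\big(\|\sigma^N\Box v\|_h+\|\sigma^Nv\|_h\big).
\]
By induction, $\sigma^Nv\in L^2_h$ for every $N$. On each rescaled shell, $\Box$ is uniformly elliptic, and its lower order coefficients and their derivatives are $O(\lambda^{2r})$. Interior elliptic estimates therefore lose only powers of $\lambda$, and $v$ is Schwartz.

\emph{Injectivity.} Let $v$ be Schwartz with $\Box_+v=0$, so that $\db_1v=0$ and $\db_1^\star v=0$. By (H1) applied to $e^Pv$, we have $v=\db_1u$ with $u$ tempered. Hence $\|v\|_h^2=\langle u,\db_1^\star v\rangle=0$.

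Let $u$ be Schwartz with $\Box_-u=0$. Then $u=e^Pg$ with $g$ entire. So $|u|$ is plurisubharmonic and tends to zero at infinity, and $u=0$.

By \eqref{coer}, ellipticity and Rellich's lemma, the Friedrichs extension of $\Box$ has compact resolvent. We have shown that its kernel is trivial and that its inverse preserves the Schwartz class. The open mapping theorem gives continuity of the inverse.
\end{proof}

\begin{cor}\label{hodge}
There are continuous linear operators $S$, $B$, $S_j^\pm$ between Schwartz spaces on $\C^n$ with the following properties.
\begin{enumerate}
\item[(i)] $\db_1Sg=g$ for every Schwartz $(0,1)$-form $g$ with $\db_1g=0$.
\item[(ii)] For every $f\in\Sch(\C^n)$ one has $\db_1Bf=0$ and
\[
f=Bf+\sum Y_{j,1}^*S_j^+f=\sum Y_{j,-1}^*S_j^-f.
\]
\end{enumerate}
Moreover, $b=e^{-P}B_P(\cdot,0)$ is Schwartz and $b(0)>0$.
\end{cor}

\begin{proof}
Put $S=\db_1^\star\Box_+^{-1}$. If $\db_1g=0$, then $g-\db_1Sg=\db_1^\star\db_1\Box_+^{-1}g$ is both $\db_1$-closed and $\db_1^\star$-exact, so it vanishes. This proves (i). For (ii) take
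\[
Bf=f-S\db_1f,\qquad S_j^+f=h_j(\Box_+^{-1}\db_1f)_j,\qquad S_j^-f=h_jY_{j,-1}\Box_-^{-1}f.
\]

By (ii), $f-Bf$ is orthogonal to every tempered solution of $\db_1G=0$. In particular $B$ is the orthogonal projector onto $\ker\db_1\subset L^2$. Let $\phi\in C_c^\infty$ be real and radial with integral one. The mean value property of $e^PG$ gives $\langle G,B(e^P\phi)\rangle=G(0)$ for all such $G$. Thus $b=B(e^P\phi)$ is Schwartz. By (H2) it is nonzero, so $b(0)=\|b\|^2>0$.
\end{proof}

\subsection{Projecting at a single scale}

Let $\Sch_\pm\subset\Sch$ consist of the functions $g$ such that $\hat g$ vanishes for $\pm t\le0$. Their sum $\Sch_*$ consists of the $g$ such that $\hat g$ vanishes to infinite order on $t=0$. It is contained in the space $\Sch_0$ of functions all of whose moments vanish. These are closed subspaces, preserved by differential operators with polynomial coefficients.

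\begin{lem}\label{exact}
\begin{enumerate}
\item[(i)] If $g_1,\dots,g_n\in\Sch_+$ satisfy $\bar L_j^0g_k=\bar L_k^0g_j$, then $g_j=\bar L_j^0u$ for some $u\in\Sch_+$.
\item[(ii)] Every $f\in\Sch_0$ can be written as $u+\sum M_j^0v_j$, with $u\in\Sch_+$, $\bar L_j^0u=0$ and $v_j\in\Sch_0$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $g\mapsto\hat g(\delta_{|t|^{-1/r}}z,t)$ identifies $\Sch_\pm$ with the smooth $\Sch(\C^n)$-valued functions of $\pm t>0$ that decay rapidly, with all derivatives, as $t\to0$ and as $|t|\to\infty$. It carries $\bar L_j^0$ to $|t|^{\nu_j/r}Y_{j,\pm1}$ and $M_j^0$ to $|t|^{\nu_j/r}Y_{j,\pm1}^*$. So Corollary \ref{hodge} gives (i), and gives (ii) for $f\in\Sch_*$.

For $f\in\Sch_0$, let $\sum t^kf_k(z)$ be the Taylor series of $\hat f$ at $t=0$. All moments of each $f_k$ vanish. On Schwartz functions with this property the Euclidean Laplacian is invertible, by the Fourier transform. Within this class we can therefore solve successively
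\[
-\sum_j\partial_{z_j}v_{j,k}=f_k-\sum_jP_{z_j}v_{j,k-1},\qquad v_{j,-1}=0.
\]
Borel's lemma gives $v_j\in\Sch_0$ such that $\hat v_j$ has Taylor series $\sum t^kv_{j,k}$. Then $f-\sum M_j^0v_j\in\Sch_*$, and the first case applies.
\end{proof}

The next statement is local and uses only \eqref{F}.

\begin{prop}\label{quasi}
For each $f\in\Sch_0$ there are $u\in C_c^\infty((-1,1);\Sch_+)$ and $v_j\in C_c^\infty((-1,1);\Sch_0)$ such that, in every $C^l$ norm as $\ep\to0$,
\begin{equation}\label{qm}
\db_b[u(\ep)]_\ep=O(\ep^\infty),\qquad[f]_\ep=[u(\ep)]_\ep+\sum_j\ep^{\nu_j}\bar L_j^*[v_j(\ep)]_\ep+O(\ep^\infty).
\end{equation}
Moreover $\bar L_j^0u(0)=0$ and $f=u(0)+\sum M_j^0v_j(0)$.
\end{prop}

\begin{proof}
Consider the formal series $\mathsf L_j=\sum_k\ep^k\bar L_j^k$ and $\mathsf M_j=\sum_k\ep^kM_j^k$. The $\mathsf L_j$ commute because the $\bar L_j$ do. By Borel's lemma and \eqref{taylor}, it is enough to find $u\in\Sch_+[[\ep]]$ and $v_j\in\Sch_0[[\ep]]$ with
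\[
\mathsf L_ju=0,\qquad f=u+\sum\mathsf M_jv_j.
\]

Suppose that these equations hold modulo $\ep^k$, which is trivially so for $k=0$. Let $g_j\in\Sch_+$ and $e\in\Sch_0$ be the coefficients of $\ep^k$ in $\mathsf L_ju$ and in $f-u-\sum\mathsf M_jv_j$. Commutativity gives $\bar L_i^0g_j=\bar L_j^0g_i$. By Lemma \ref{exact} we can write
\[
g_j=\bar L_j^0u',\qquad e+u'=u''+\sum M_j^0v_j',\qquad\bar L_j^0u''=0.
\]
Replace $u$ by $u+\ep^k(u''-u')$ and $v_j$ by $v_j+\ep^kv_j'$. The equations then hold modulo $\ep^{k+1}$.
\end{proof}

\subsection{Construction and necessity}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $f\in\Sch_0$, and take $u$ from Proposition \ref{quasi}. The projector $\Pi$ annihilates the terms $\bar L_j^*[v_j]_\ep$. Closed range gives $\|(1-\Pi)g\|\le C\|\db_bg\|$ for smooth $g$. Hence
\begin{equation}\label{one}
\Pi[f]_\ep=[u(\ep)]_\ep+O(\ep^\infty)
\end{equation}
in $L^2(X)$. By \eqref{R} and the closed graph theorem, $\Pi$ is continuous from $C_c^\infty(U)$ to $C^\infty(U)$. So on compact subsets of $U$, each $C^l$ norm of the error in \eqref{one} is bounded by a power of $1/|\ep|$. By interpolation, \eqref{one} holds in $C^\infty(U)$.

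Now let $\phi\in\Sch$ have full Fourier transform that is radial and equal to one near the origin. Write $g_\ep=\ep^{-2|\nu|-r}g\circ\delta_\ep^{-1}$. Then $-\ep\partial_\ep\phi_\ep=f_\ep$ for some $f\in\Sch_0$, and $\chi\phi_\ep$ tends to the delta function at $x'$. For this $f$ we obtain, as distributions on $U$,
\[
\Pi(\cdot,x')=\Pi(\chi\phi)+\int_0^1\Pi(\chi f_\ep)\frac{d\ep}\ep=\chi\int_0^\infty u(\ep)_\ep\frac{d\ep}\ep+C^\infty(U).
\]
The last integral equals $\int_0^\infty e^{its}a(z,t)\,dt$, where
\[
a(z,t)=\frac1{2\pi}\int_0^\infty\ep^{-2|\nu|}\,\hat u\big(\ep;\delta_\ep^{-1}z,\ep^rt\big)\frac{d\ep}\ep.
\]

Recall that $\hat u(\ep;\cdot,t)$ and its $\ep$-derivatives decay rapidly in $\Sch(\C^n)$ as $t\to0$ and as $t\to\infty$, uniformly in $\ep$. In particular the range $0\le t\le1$ contributes a smooth function. For $t\ge1$, put $\eta=t^{-1/r}$ and $\ep=\lambda\eta$. Then $a(\delta_\eta z,t)=t^{2|\nu|/r}\alpha(\eta,z)$, with
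\[
\alpha(\eta,z)=\frac1{2\pi}\int_0^\infty\lambda^{-2|\nu|}\,\hat u\big(\lambda\eta;\delta_\lambda^{-1}z,\lambda^r\big)\frac{d\lambda}\lambda.
\]
Dilations and $\eta$-derivatives cost only powers of $\lambda^{\pm1}$. So $\alpha\in C^\infty([0,1];\Sch(\C^n))$, which proves \eqref{par}.

The leading term is $2\pi a_0=\int_0^\infty\widehat{u(0)_\lambda}(\cdot,1)\,d\lambda/\lambda$. By homogeneity, the last assertion of Proposition \ref{quasi} gives $\widehat{u(0)_\lambda}(\cdot,1)=B\widehat{f_\lambda}(\cdot,1)$. Thus $\db_1a_0=0$. For Schwartz $G\in\ker\db_1$,
\[
2\pi\langle G,a_0\rangle=\int_0^\infty\langle G,\widehat{f_\lambda}(\cdot,1)\rangle\frac{d\lambda}\lambda=\lim_{\lambda\to0}\langle G,\widehat{\phi_\lambda}(\cdot,1)\rangle=G(0).
\]
Taking $G=2\pi a_0-b$ shows that $2\pi a_0=b$.

Finally $f\circ\delta_{-1}=f$, so $[f]_{-\ep}=[f]_\ep$. By \eqref{one}, the Taylor coefficients of $u$ satisfy $u_j\circ\delta_{-1}=(-1)^ju_j$. The same then holds for the $a_j$, and $a_j(0)=0$ for odd $j$.
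\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $m$ be the order of $a$. In this proof $\ep>0$, and pairings are taken with Lebesgue measure. For $g\in\Sch_+$, the smooth term in \eqref{par} pairs with $[g]_\ep$ to give $O(\ep^\infty)$, since all moments of $g$ vanish. Dominated convergence then gives
\[
\ep^{rm-2|\nu|}\big\langle[g]_\ep,\Pi(\cdot,x')\big\rangle\longrightarrow\int_0^\infty\!\!\int\hat g(z,t)\,\overline{t^ma_0(\delta_{t^{1/r}}z)}\,dz\,dt.
\]
The distribution $\Pi(\cdot,x')$ is annihilated by $\bar L_j$. Apply \eqref{taylor} to the adjoint of $\bar L_j$ and pass to the limit. It follows that the lowest degree part of $\bar L_j$, with $\partial_s$ replaced by $it$, annihilates $a_0(\delta_{t^{1/r}}z)$ for $t>0$.

Suppose that the lowest weight part $F_d$ of $F$ has weight $d<r$. It is then a nonconstant real polynomial in $z$ alone, so $\partial_{\bar z_j}F_d\ne0$ for some $j$. By \eqref{L}, the lowest degree part of this $\bar L_j$ is $-i(\partial_{\bar z_j}F_d)\partial_s$. This forces $a_0=0$, a contradiction.

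So $F$ has no terms of weight less than $r$. Its part $P$ of weight $r$ does not involve $s$, because $dF(0)=0$. We conclude that $(\partial_{\bar z_j}+P_{\bar z_j})a_0=0$ for all $j$. That is, $a_0=e^{-P}g$ with $g$ entire.

The Levi matrix in the frame \eqref{L} is, up to a constant factor, $P_{z_j\bar z_k}$ plus terms of higher weight. Rescaling and pseudoconvexity show that $P$ or $-P$ is plurisubharmonic. In the second case $|a_0|$ would be plurisubharmonic and tend to zero at infinity, which is impossible. So $P$ is plurisubharmonic.

Suppose that $\partial D_0$ contains a nonconstant holomorphic curve $(z(\xi),w(\xi))$ through the origin. Then $z\not\equiv0$ and $P(z(\xi))$ is harmonic. Let $q=\min_j\operatorname{ord}(z_j)/\nu_j$, and put
\[
\gamma(\xi)=\lim_{\lambda\downarrow0}\delta_{\lambda^{-q}}\,z(\lambda\xi).
\]
This is a nonconstant polynomial curve with $\gamma(0)=0$. The function $P\circ\gamma$ is harmonic on $\C$, being a locally uniform limit of harmonic functions. Hence $|a_0\circ\gamma|$ is subharmonic and tends to zero at infinity. This gives $a_0(0)=0$, a contradiction.
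\end{proof}

\section{Pseudoconvex domains}\label{S4}

Let $D$ be as in Theorem \ref{T3}, so that $D=\{\im w>F(z,s)\}$ near $x'$, with $s=\re w$. We identify functions near $x'$ with functions in the chart by multiplying by the Jacobian. This multiplies the kernel by a function that is holomorphic in $(Z,\bar W)$ and equal to one at the origin. Such a factor does not affect the statement, so we work with the Lebesgue measure of the chart.

We use the estimate
\begin{equation}\label{cr}
\|(1-\Pi_D)g\|\le C\|\db g\|
\end{equation}
for $g\in L^2(D)$ supported close to $x'$. For bounded $D$ this is H\"ormander's theorem. It holds near any finite type point of an unbounded pseudoconvex domain as well; see \cite[Sec.~2.3]{HHL}.

\subsection{Lifting to a hypersurface}

Consider the germ of hypersurface
\[
\tilde X=\{\im w=F(z,s)+|\zeta|^2\}\subset\C^{n+2},
\]
with coordinates $(z,\zeta,s)$ and Lebesgue measure, and give $\zeta$ the weight $r/2$. The origin is h-extendible. Indeed, if $P+|\zeta|^2$ is harmonic along a curve, then so are both summands, and $\zeta$ is constant.

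The projection $\varpi(z,\zeta,s)=(z,s+iF+i|\zeta|^2)$ pushes Lebesgue measure forward to $\pi$ times Lebesgue measure on $D$. Through $\varpi$ we identify functions invariant under rotations of $\zeta$ with functions on $D$, and likewise for the models. The spaces $\Sch$, $\Sch_*$ now refer to the variables $(z,\zeta,s)$. The cutoff $\chi$ is chosen invariant, with small support.

\begin{lem}\label{lift}
For each invariant $f\in\Sch_*$ there is a smooth family of invariant functions $u(\ep)\in\Sch_+$ with $u(0)=\Pi_{D_0}f$ and
\[
\Pi_D[f]_\ep=[u(\ep)]_\ep+O(\ep^\infty)\quad\text{in }L^2(D).
\]
\end{lem}

\begin{proof}
Let $G\in L^2(D)$ be holomorphic. Then $G\circ\varpi$ is square integrable, and is CR off $\zeta=0$. It is CR across $\zeta=0$ as well. To see this, cut off the set $|\zeta|\le\eta$. The gradients of the cutoffs are bounded in $L^2$ and have shrinking supports, so they tend weakly to zero.

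Take $u$ from Proposition \ref{quasi}. The second relation in \eqref{qm} gives $\langle G,[f]_\ep-[u]_\ep\rangle=O(\ep^\infty)\|G\|$. This relation and the first one in \eqref{qm} persist when $u$ is averaged over rotations of $\zeta$. After averaging, we therefore have $\Pi_D[f]_\ep=\Pi_D[u]_\ep+O(\ep^\infty)$.

Write $[u]_\ep=g\circ\varpi$. For $\zeta\ne0$ the chain rule gives
\[
\bar L_\zeta[u]_\ep=-\frac{2i\zeta}{1+iF_s}\,\partial_{\bar w}g,\qquad\bar L_j[u]_\ep=\partial_{\bar z_j}g+(\bar L_j\bar w)\,\partial_{\bar w}g.
\]
The function $\bar L_\zeta[u]_\ep$ is smooth and vanishes on $\zeta=0$, by invariance. Hence $\sup|\db g|\le C\|\db_b[u]_\ep\|_{C^1}=O(\ep^\infty)$, and \eqref{cr} proves the expansion.

The same reasoning on the model shows that $u(0)$ is holomorphic on $D_0$, and that $f-u(0)$ is orthogonal to the holomorphic functions in $L^2(D_0)$. So $u(0)=\Pi_{D_0}f$.
\end{proof}

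\subsection{High normal derivatives}

Let $\mathcal D$ be the set of pairs $\bZ=(Z,\bar W)$ with $Z,W\in D_0$. Let $\be\in\mathcal D$ be the pair with $Z=W=(0,i)$, and let $T$ be the derivative in the direction $\be$. The set $\mathcal D$ is preserved by $\delta_\ep$ for real $\ep\ne0$, and by adding positive multiples of $\be$. The function $H(\bZ)=\Pi_D(Z,W)$ is holomorphic. For compact $\mathcal K\subset\mathcal D$, it is defined on $\delta_\ep\mathcal K$ when $\ep$ is small.

\begin{lem}\label{deriv}
For each $J$ and all sufficiently large $N$, there are holomorphic functions $k_0,\dots,k_{J-1}$ on $\mathcal D$ with the following properties. One has $k_0=T^N\Pi_{D_0}$, and $k_j\circ\delta_\lambda=\lambda^{j-Q-rN}k_j$ for real $\lambda\ne0$. The remainder $R=T^NH-\sum_{j<J}k_j$ satisfies
\[
R\circ\delta_\ep=O(|\ep|^{J-Q-rN})
\]
locally uniformly on $\mathcal D$, as $\ep\to0$ from either side.
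\end{lem}

\begin{proof}
For invariant $f,g\in\Sch$ put
\[
\beta_\ep(f,g)=\ep^{-Q}\langle\Pi_D[f]_\ep,[g]_\ep\rangle_{L^2(D)}.
\]
Then $|\beta_\ep(f,g)|\le C\|f\|_{L^2}\|g\|_{L^2}$. If $f\in\Sch_*$, Lemma \ref{lift} gives an expansion $\beta_\ep(f,g)\sim\sum\ep^j\beta^j(f,g)$, with $\beta^0(f,g)=\langle\Pi_{D_0}f,g\rangle$.

Apply the Banach--Steinhaus theorem, inductively in $j$, on the Fr\'echet spaces of invariant elements of $\Sch_*$ and $\Sch$. We find a Schwartz norm $\|\cdot\|_J$, dominating the $L^2$ norm, such that the $\beta^j$ with $j<J$ are bounded for this norm and
\begin{equation}\label{bs}
\Big|\beta_\ep(f,g)-\sum_{j<J}\ep^j\beta^j(f,g)\Big|\le C|\ep|^J\|f\|_J\|g\|_J.
\end{equation}
Suppose that $f\in\Sch$ is invariant and that $\hat f$ vanishes on $t=0$ to a high enough order $N_0(J)$. Cutting off $|t|\le\eta$ approximates $f$ in $\|\cdot\|_J$ by invariant elements of $\Sch_*$. So the $\beta^j$ and \eqref{bs} extend to such $f$.

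Let $Z,W=(z',w')$ range over a compact subset of $D_0$. Let $\phi$ be a real radial bump function on $\C^{n+1}$, of integral one and small support, and put $\phi_W=\phi(\cdot-W)$. Set $H_\ep=\ep^QH\circ\delta_\ep$ and $\varpi_\ep=\delta_\ep^{-1}\varpi\delta_\ep$. By the mean value property, for small $\ep$,
\[
\partial_{\bar w'}^NH_\ep(Z,\bar W)=\beta_\ep\Big(\big((-\partial_s)^N\phi_W\big)\circ\varpi_\ep,\ \phi_Z\circ\varpi_\ep\Big).
\]
By \eqref{F}, both arguments of $\beta_\ep$ are smooth in $\ep$ up to $\ep=0$, with supports in a fixed compact set.

The $j$th Taylor coefficient of the first argument is a sum of terms
\[
p(z,s)\,\big(\partial_{\im w}^l\partial_s^N\phi_W\big)\circ\varpi_0,
\]
where $p$ is a polynomial of degree at most $2j$ in $s$. Since $\varpi_0$ commutes with translations in $s$, the Fourier transform of such a term vanishes on $t=0$ to order at least $N-2j$. For $N\ge N_0(J)+2J$ we may thus apply \eqref{bs} to the Taylor coefficients with $j<J$, and the $L^2$ bound to the Taylor remainders. This expands $\partial_{\bar w'}^NH_\ep$ in powers of $\ep$ up to $O(|\ep|^J)$, locally uniformly, with leading term $\partial_{\bar w'}^N\Pi_{D_0}$.

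By Hermitian symmetry the same is true of $\partial_w^NH_\ep$. The coefficients are holomorphic, being locally uniform limits, and Cauchy's estimates allow further differentiation. After doubling $N$, we therefore obtain such an expansion for
\[
T^NH_\ep=i^N(\partial_w-\partial_{\bar w'})^NH_\ep=\ep^{Q+rN}(T^NH)\circ\delta_\ep.
\]
Let $k_j$ be its coefficients. Replacing $\ep$ by $\lambda\ep$ shows that they have the stated homogeneity.
\end{proof}

It remains to integrate $N$ times in the direction $\be$. This is where the logarithms arise.

\begin{proof}[Proof of Theorem \ref{T3}]
We prove \eqref{berg} for $\ep$ of either sign, with $\log|\ep|$ in place of $\log\ep$. Fix a compact set $\mathcal K\subset\mathcal D$ and $J>Q$, and take $N$ from Lemma \ref{deriv}.

Choose $C_0$ so large that $\delta_\lambda\bZ+\be$ stays in a compact subset of $\mathcal D$, for $\bZ\in\mathcal K$ and complex $|\lambda|\le1/C_0$. Fix a small $\tau_0>0$. For small $\ep$, Taylor's formula gives
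\begin{multline}\label{int}
H(\delta_\ep\bZ)=\sum_{l<N}\frac{(-\tau_0)^l}{l!}(T^lH)(\delta_\ep\bZ+\tau_0\be)\\+\frac{(-1)^N}{(N-1)!}\int_0^{\tau_0}\tau^{N-1}(T^NH)(\delta_\ep\bZ+\tau\be)\,d\tau.
\end{multline}
The sum is a convergent power series in $\delta_\ep\bZ$.

In the integral, replace $T^NH$ in turn by $G=k_j$ and by $G=R$. Put $d=j-Q$ in the first case and $d=J-Q$ in the second. Split the integral at $\tau_1=(2C_0\ep)^r$.

On $[0,\tau_1]$ substitute $\tau=\ep^r\tau'$, so that the argument of $G$ is $\delta_\ep(\bZ+\tau'\be)$. For $G=k_j$ we get $\ep^d$ times a function of $\bZ$. For $G=R$ we get $O(|\ep|^d)$.

Next, $|G(\delta_\lambda\bZ+\tau\be)|\le C\tau^{d/r-N}$ for $0<\tau\le\tau_0$ and complex $|\lambda|\le\tau^{1/r}/C_0$. By Cauchy's estimates, for $\tau\in[\tau_1,\tau_0]$,
\[
G(\delta_\ep\bZ+\tau\be)=\sum_{l\ge0}\ep^lG_l(\tau,\bZ).
\]
Here $G_l$ is a polynomial in $\bZ$, homogeneous of weight $l$, and $|G_l|\le CC_0^l\tau^{(d-l)/r-N}$ for all $0<\tau\le\tau_0$.

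Let $G=R$. The terms with $l\ge d$ contribute $O(|\ep|^d\log(1/|\ep|))$ in total. A term with $l<d$ contributes $\ep^l\int_0^{\tau_0}\tau^{N-1}G_l\,d\tau+O(|\ep|^d)$.

Let $G=k_j$. Homogeneity gives $G_l=\tau^{(d-l)/r-N}p_l(\bZ)$. Since $\delta_{-1}\be=\be$ and $k_j\circ\delta_{-1}=(-1)^dk_j$, we have $p_l=0$ unless $d-l$ is even. The integral over $[\tau_1,\tau_0]$ is therefore
\[
\sum_{l\ne d}\frac{r\,p_l(\bZ)}{d-l}\Big(\ep^l\tau_0^{(d-l)/r}-\ep^d(2C_0)^{d-l}\Big)+\ep^dp_d(\bZ)\big(\log\tau_0-r\log|2C_0\ep|\big),
\]
where $p_d=0$ if $d<0$, and the series converges geometrically. This is the sum of a power series in $\delta_\ep\bZ$, of $\ep^d$ times a function of $\bZ$, and of $-r\ep^d\log|\ep|\,p_d(\bZ)$.

Together these prove \eqref{berg} up to $O(|\ep|^{J-Q}\log(1/|\ep|))$. As $J$ is arbitrary, the expansion holds to all orders. Its coefficients are unique, so they do not depend on the choices made. They are holomorphic, and Cauchy's estimates give the expansion of all derivatives.

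The coefficient of $\ep^{-Q}$ is
\[
K_0(\bZ)=\frac{(-1)^N}{(N-1)!}\int_0^\infty\tau^{N-1}(T^N\Pi_{D_0})(\bZ+\tau\be)\,d\tau.
\]
This equals $\Pi_{D_0}(\bZ)$. Indeed, apply \eqref{int} to $\Pi_{D_0}$, which is homogeneous of weight $-Q$, and let $\tau_0\to\infty$.

Finally, parametrize a transversal path by $-\rho=\ep^r$. Since $\nu_j<r$, it has the form $\delta_\ep Z(\ep)$, where $Z(\ep)$ is smooth near $\ep=0$ and $Z(0)=(0,w_0)$ with $\im w_0>0$. Substitute this in \eqref{berg}. The left side is even in $\ep$, and so is $Q$, so only even powers of $\ep$ remain. The coefficient of the logarithm is a formal power series in the point of the path and its conjugate, hence in $\rho$. This gives \eqref{path}, with $c_0=\Pi_{D_0}(Z(0),Z(0))$.

To see that $c_0>0$, take $0\le\psi\in C_c^\infty(0,\infty)$, not identically zero, and $b$ from Corollary \ref{hodge}. The function
\[
\int\psi(t)\,e^{it(w-\re w_0)}\,(e^Pb)(\delta_{t^{1/r}}z)\,dt
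\]
is holomorphic, lies in $L^2(D_0)$ by Plancherel's theorem, and is positive at $Z(0)$.
\end{proof}

\section{$S^1$ invariant case}\label{S5}

Let $L$ be a Hermitian holomorphic line bundle over a compact Hermitian manifold $M$ of dimension $n$. Let $B_k$ be the Bergman projector of $L^k$, and $\Box_k$ the Kodaira Laplacian on sections. Near $y\in M$ choose holomorphic coordinates $z$ and a holomorphic frame of norm $e^{-\varphi}$. We arrange that the volume form is $\vartheta(z)\,dz$ with $\vartheta(0)=1$. The unit circle bundle of $L^*$ is then locally the hypersurface $\im w=\varphi(z)$, and sections of $L^k$ are its functions of frequency $k$ in $s$.

We assume the local spectral gap of Hsiao and Marinescu \cite{HM}. That is, for some $C$ and $N$,
\begin{equation}\label{gap}
\|(1-B_k)g\|\le Ck^N\|\Box_kg\|
\end{equation}
for all large $k$ and all smooth sections $g$ supported in a fixed neighborhood of $y$. This holds for every semipositive metric on an ample bundle. To see it, apply H\"ormander's estimate with a positive metric on a fixed number of the factors of $L^k$, and the given metric on the others.

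\begin{thm}\label{T4}
Suppose that \eqref{gap} holds, and that $F=\varphi$ satisfies \eqref{F} with $P$ as in the definition of an h-extendible point. Put $\ep=k^{-1/r}$. Then, in the associated unitary frame,
\[
B_k(\delta_\ep z,\delta_\ep z')\sim k^{\frac2{m_1}+\dots+\frac2{m_n}}\sum_{j\ge0}k^{-j/r}b_j(z,z'),
\]
locally uniformly on $\C^n\times\C^n$. Here $b_0=e^{-P(z)-P(z')}B_P(z,z')$ and $b_0(0,0)>0$, while $b_j(0,0)=0$ for odd $j$.
\end{thm}

\begin{proof}
We allow $\ep=\pm k^{-1/r}$. For $f\in\Sch(\C^n)$, let $[f]_\ep$ denote the section $\chi(z,0)f(\delta_\ep^{-1}z)$.

Apply Proposition \ref{quasi} to an element of $\Sch_+$ whose Fourier transform at $t=1$ is $f$. Then take the Fourier transform of \eqref{qm} at $t=k$. The operators $\bar L_j$ and $\bar L_j^*$ commute with $\partial_s$, and they become the components of $\db$ on $L^k$ and their adjoints. Together with \eqref{gap}, this gives
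\[
B_k[f]_\ep=[\hat u(\ep;\cdot,1)]_\ep+O(k^{-\infty})\quad\text{in }L^2,\qquad\hat u(0;\cdot,1)=Bf.
\]
So $\ep^{-2|\nu|}\langle B_k[f]_\ep,[g]_\ep\rangle$ has an expansion in powers of $\ep$, with leading term $\langle Bf,g\rangle$. By the Banach--Steinhaus theorem, as in \eqref{bs}, the expansion is uniform on bounded subsets of $\Sch(\C^n)$.

Let $\phi$ be a real radial bump function of integral one, and put $\varphi_\ep=\ep^{-r}\varphi\circ\delta_\ep$. The functions
\[
f_{\ep,z'}(z)=\phi(z-z')\,e^{\varphi_\ep(z)-\varphi_\ep(z')}/\vartheta(\delta_\ep z)
\]
depend smoothly on $\ep$ up to $\ep=0$, with values in $C_c^\infty$. The mean value property gives
\[
B_k(\delta_\ep z,\delta_\ep z')=\ep^{-4|\nu|}\big\langle B_k[f_{\ep,z'}]_\ep,[f_{\ep,z}]_\ep\big\rangle.
\]
The expansion and its leading term follow, and $b_0(0,0)=b(0)>0$. At $z=z'=0$ the left side does not depend on the sign of $\ep$, so the odd coefficients vanish there.
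\end{proof}

\end{document}
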